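\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\dv{\mathrm{div}\,}
\def\tr{\mathrm{tr}\,}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\ov{\overline}
\def\Proof{\noindent{\bf Proof.} }
\def\QED{\hfill$\blacksquare$\par\vskip 10pt}

\begin{document}

\begin{center}
{\Large\bf Hyperelliptic curves and the rational dilation of $3\times3$ matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a compact planar set $X$ bounded by $g+1\geq 3$ disjoint Jordan curves, and determine the least size of a matrix that has $X$ as a spectral set but no normal boundary dilation. This size is $4$ if the Schottky double of $X$ is hyperelliptic, and $3$ otherwise. In particular, every $3\times 3$ matrix that satisfies von Neumann's inequality on a triply connected domain dilates. For a domain bounded by circles, the same holds exactly when one circle is orthogonal to all of them. The proofs encode the extremal matrices in a Riemann--Hilbert problem on the double, and use its Cauchy kernel and its Tyurin divisor.
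\end{abstract}

\tableofcontents

\section{Introduction}

A compact set $X\subset\C$ is a {\it spectral set} for an operator $T$ if it contains the spectrum and $\|f(T)\|\leq\sup_X|f|$ for all rational $f$ with poles off $X$. It is a {\it complete} spectral set if the same inequality holds for matrices of rational functions. By Arveson's theorem \cite{Arv}, the second property holds if and only if $T$ has a {\it normal boundary dilation}. This means that there is a normal operator $N$ on a larger Hilbert space, with spectrum in $\partial X$, such that each $f(T)$ is the compression of $f(N)$.

The two properties coincide on the disc (Sz.-Nagy, see \cite{Pau}) and on the annulus (Agler \cite{Ag}). Agler, Harland and Raphael \cite{AHR} found by machine computation a $4\times4$ counterexample on one triply connected domain. Dritschel and McCullough \cite{DM} proved that counterexamples exist on every triply connected domain with analytic boundary. Pickering \cite{Pi} extended this to domains with more holes whose Schottky double is hyperelliptic.

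In the opposite direction, $2\times 2$ matrices always dilate \cite{Mi}, and so do operators annihilated by a quadratic polynomial \cite{NT,BM}. Meyer \cite{Me} showed that for a $d\times d$ matrix it is enough to test matrix functions of size $d-1$. These results leave the size $3$ undecided. To our knowledge the literature contains neither a $3\times3$ counterexample on a planar domain, nor a dilation theorem for all $3\times3$ matrices on a domain with two or more holes. For commuting contractions the analogous borderline case was treated in \cite{CD,Kn}.

The goal of this paper is to decide the case of size $3$ for every finitely connected Jordan domain. Both answers occur. Which one does depends on the conformal structure, and not only on the number of holes.

The method has points in common with Bertola's study \cite{Ber} of orthogonality on real elliptic curves. There a positive weight on a real oval leads to a Riemann--Hilbert problem on the curve, and two objects control what is new in positive genus. One is the Cauchy kernel, which now depends on a divisor. The other is the {\it Tyurin divisor}, the unavoidable zeros of the determinant in a matrix problem (see also \cite{BNR}). We use the same two objects on the Schottky double, with a weight produced by an extremal problem. The asymptotic analysis of \cite{Ber} is not needed.

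\subsection{Description of setup and results}

Let $\Omega\subset\C$ be a bounded domain whose boundary $\gamma$ consists of $g+1$ disjoint Jordan curves, and let $X=\Omega\cup\gamma$. Let $A$ be the algebra of continuous functions on $X$ that are holomorphic in $\Omega$. Rational functions are dense in $A$ by Mergelyan's theorem. So the $n\times n$ matrices having $X$ as a spectral set correspond to the contractive unital homomorphisms $A\to \mathrm{Mat}_n(\C)$.

\begin{definition}
A {\rm counterexample} is a matrix for which $X$ is a spectral set but not a complete spectral set. We denote by $\mathbf n(\Omega)$ the least size of a counterexample.
\end{definition}

The number $\mathbf n(\Omega)$ depends only on the uniform algebra $A$. By the theorems of Koebe and Carath\'eodory we may therefore assume, as we do from now on, that {\it the boundary curves are circles}.

The Schottky double $\CC=\Omega\cup\gamma\cup\Omega^\star$ is a compact Riemann surface of genus $g$. It carries an antiholomorphic involution $p\mapsto p^\star$ whose fixed set is $\gamma$, so it is a real curve with the maximal number of ovals. For $g\geq2$ it is hyperelliptic if and only if some circle or line is orthogonal to all the boundary circles (App.~\ref{app}).

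\paragraph{Results.}

\begin{theorem}\label{main}
Let $g\geq2$. Then
\[
\mathbf n(\Omega)=\begin{cases}4&\text{if $\CC$ is hyperelliptic},\\ 3&\text{if $\CC$ is not hyperelliptic}.\end{cases}
\]
\end{theorem}

The theorem combines three statements.
\begin{enumerate}
\item If $\CC$ is hyperelliptic, every $3\times3$ matrix having $X$ as a spectral set has a normal boundary dilation (Theorem \ref{thmpos}).
\item If $\CC$ is not hyperelliptic, there is a $3\times3$ counterexample. Two of its eigenvalues can be any distinct points of $\Omega$, and the third any point outside a closed nowhere dense set (Theorem \ref{thm3}).
\item If $\CC$ is hyperelliptic, there is a $4\times4$ counterexample (Theorem \ref{thm4}). Here the existence of some counterexample is due to \cite{DM,Pi}, and the point is the size.
\end{enumerate}

Every curve of genus $2$ is hyperelliptic. Thus $\mathbf n=4$ on every triply connected domain, and the size of the example in \cite{AHR} cannot be reduced.

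If the outer circle is the unit circle, the criterion says that the hyperbolic centres of the holes lie on one geodesic. For example, remove from the unit disc three discs of radius $\frac1{10}$. If their centres are $-\frac12,0,\frac12$, then $\mathbf n=4$. If their centres are $\frac12e^{2\pi ij/3}$, $j=0,1,2$, then $\mathbf n=3$.

The dilation theorem also extends to sets with infinitely many holes (Corollary \ref{corinf}).

Two further ideas have antecedents. In \cite{DM,Pi} the obstruction is a $2\times2$ inner function that cannot be diagonalized, and we use the same obstruction in Section \ref{sectyurin}. For size $3$ we count the Hermitian forms that vanish on the boundary. A similar count underlies the $2$-summing property of subspaces of complex $\ell_\infty^3$ \cite{AFJS}.

\paragraph{Notations.}
\begin{itemize}
\item[-] For a divisor $P$ on $\CC$, $\OO(P)$ is the space of meromorphic functions $f$ with $\dv f\geq-P$. We call $P$ {\it special} if some non-zero holomorphic differential $\eta$ has $\dv\eta\geq P$.
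\item[-] We regard a differential on the positively oriented contour $\gamma$ as a measure. For a meromorphic matrix function or differential $F$ on $\CC$, we write $F^\star$ for the meromorphic one that equals the adjoint $F^*$ on $\gamma$.
\item[-] Given $z_0\in\Omega$, we put $A_0=\{f\in A: f(z_0)=0\}$. Matrix functions carry the supremum of the operator norm, and $\|\cdot\|_1$ is the trace norm.
\item[-] An {\it inner function} is a non-constant $f\in A$ with $|f|=1$ on $\gamma$. It extends to $\CC$ with $ff^\star=1$. Its argument increases strictly along each of the $g+1$ circles, so
\begin{equation}\label{deg}
\deg f\geq g+1 .
\end{equation}
\item[-] If $\CC$ is hyperelliptic, $\iota$ is the hyperelliptic involution and $x$ is a function of degree two with $x^\star=x$. By App.~\ref{app}, $\iota$ exchanges $\Omega$ and $\Omega^\star$, and $\Im x$ takes both signs in $\Omega$.
\end{itemize}
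We use the standard theory of compact Riemann surfaces \cite{FK} and of Hardy spaces on $\Omega$ \cite{Fi}. In particular we use the F.~and M.~Riesz theorem: a measure on $\gamma$ that annihilates $A$ has the form $h\,dz$ with $h\in H^1(\Omega)$.

\section{Existence of extremal pairs and their zeros}

Fix $z_0\in\Omega$ and an effective divisor $Z\geq z_0$ in $\Omega$. Let $\chi$ be the monic polynomial with zero divisor $Z$. Let $\Lambda\neq0$ be a linear functional on $A_0^{r\times s}$ that vanishes on $\chi A^{r\times s}$. It depends only on finitely many Taylor coefficients, so it is defined on all holomorphic matrices that vanish at $z_0$.

\begin{problem}\label{RHP}
Find an $r\times s$ matrix function $F$ and an $s\times r$ matrix differential $\Theta$ on $\Omega$ such that:
\begin{enumerate}
\item $F$ is holomorphic, $\|F\|\leq1$ and $F(z_0)=0$;
\item $\chi\Theta/dz$ has entries in $H^1(\Omega)$, and $\Lambda(G)=\tr\int_\gamma\Theta G$ for $G\in A_0^{r\times s}$;
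\item almost everywhere on $\gamma$,
\begin{equation}\label{jump}
\omega:=\Theta F\geq0,\qquad \Theta=\omega F^* .
\end{equation}
\end{enumerate}
\end{problem}

Thus $\Theta$ on $\Omega$ and the reflection of $F$ on $\Omega^\star$ form a sectionally meromorphic matrix on $\CC$, whose jump is a positive weight $\omega$. The weight is one of the unknowns.

We call $F$ {\it extremal} if it satisfies 1 and $\Lambda(F)=\|\Lambda\|$. We call $\Theta$ {\it minimal} if it satisfies 2 and $\int_\gamma\|\Theta\|_1=\|\Lambda\|$. The next proposition is the matrix form of the duality of Ahlfors and Garabedian \cite{Ah,Ga}.

\begin{proposition}\label{dual}
\begin{enumerate}
\item An extremal $F$ and a minimal $\Theta$ exist, and any such pair solves Problem \ref{RHP}. The norm of $\Lambda$ does not change if we allow all bounded holomorphic matrices vanishing at $z_0$. The weight $\omega$ extends meromorphically to $\CC$, with $\omega^\star=\omega$ and no poles on $\gamma$.
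\item Suppose that $s=1$, or that $r=s$ and $\det\Theta\not\equiv0$. Then $F$ and $\Theta$ extend meromorphically to $\CC$ without poles on $\gamma$. Moreover $F^\star F=\mathbf 1$ and $\Theta=\omega F^\star$.
\item Let $\Lambda_m\to\Lambda$, all with the same $Z$, and let $F_m,\Theta_m$ be extremal and minimal for $\Lambda_m$. Along a subsequence, $F_m$ and $\chi\Theta_m$ converge locally uniformly in $\Omega$ to $F$ and $\chi\Theta$, where $F,\Theta$ are extremal and minimal for $\Lambda$. Along it, $\omega_m\to\omega$ uniformly on $\gamma$.
\end{enumerate}
\end{proposition}

\Proof {\bf (1.)} By the Hahn--Banach theorem, $\Lambda$ is represented by a matrix measure $\Theta$ on $\gamma$ whose total variation in the trace norm is $\|\Lambda\|$. The entries of $\chi\Theta$ annihilate $A$, so $\Theta$ satisfies condition 2. By the residue theorem, the formula in condition 2 remains valid for bounded holomorphic $G$ with $G(z_0)=0$. This gives the statement on the norm. Montel's theorem gives an extremal $F$.

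For any extremal $F$ and minimal $\Theta$ we have $\tr\Theta F=\|\Theta\|_1$ almost everywhere. At such a point write the singular value decomposition $\Theta=\sum\sigma_i\alpha_i\beta_i^*$ with $\sigma_i>0$. Equality forces $F\alpha_i=\beta_i$ and $F^*\beta_i=\alpha_i$. Hence $\Theta F=\sum\sigma_i\alpha_i\alpha_i^*$, and \eqref{jump} follows.

Near $\gamma$ the matrix $\omega$ is of class $H^1$ and has Hermitian boundary values. So it extends by reflection.

{\bf (2.)} In both cases $\Theta$ has rank $s$ almost everywhere on $\gamma$, because a non-zero function of the Nevanlinna class has non-zero boundary values almost everywhere. So $\det\omega\not\equiv0$, and \eqref{jump} gives $F^*=\omega^{-1}\Theta$ and $F^*F=\mathbf 1$ on $\gamma$.

Near a point of $\gamma$, each entry of $\omega^{-1}\Theta$ is an $H^1$ function divided by a function analytic across $\gamma$. It thus lies in the Smirnov class. Its boundary values are bounded, so it is bounded. Therefore both $F_{ij}$ and $\ov{F_{ij}}$ are, locally, boundary values of bounded holomorphic functions. Their sum, and $i$ times their difference, are real on $\gamma$ and extend by reflection. So $F$ continues across $\gamma$, and on $\Omega^\star$ it is the reflection of $\omega^{-1}\Theta$.

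{\bf (3.)} We have $\|\Lambda_m\|\to\|\Lambda\|$. A weak-$*$ limit of the measures $\Theta_m$ represents $\Lambda$ and has total variation at most $\|\Lambda\|$, so it is minimal. Cauchy's formula gives locally uniform convergence of $\chi\Theta_m$. A normal limit of the $F_m$ is extremal. Hence $\omega_m\to\omega$ locally uniformly in $\Omega\setminus Z$. The entries of $\omega_m$ lie in the finite-dimensional space of differentials with poles bounded by $Z+Z^\star$. So the convergence is uniform on $\gamma$ as well. \QED

In the scalar case the zeros can be counted exactly.

\begin{proposition}\label{ahlfors}
Let $z_1\in\Omega\setminus\{z_0\}$, $\Lambda(f)=f(z_1)$, and let $\psi$ be extremal. Then $\psi$ is inner of degree $g+1$. The weight $\omega_0=\theta\psi$ is the same for every minimal $\theta$, and
\begin{equation}\label{divs}
\dv\psi=z_0+D-z_0^\star-D^\star,\qquad \dv\omega_0=D+D^\star-z_1-z_1^\star,
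\end{equation}
where $D\geq0$ is a divisor of degree $g$ in $\Omega$. In particular $\omega_0>0$ on $\gamma$. For $|\zeta|=1$ the fibre $\psi^{-1}(\zeta)$ consists of one simple point on each boundary circle, and it is not special.
\end{proposition}

\Proof By Proposition \ref{dual}, $\psi$ is inner. This defines $D$, and $\deg D\geq g$ by \eqref{deg}. The poles of $\theta$ in $\Omega$ are bounded by $z_0+z_1$. By symmetry, $\dv\omega_0\geq D+D^\star-z_1-z_1^\star$. The left side has degree $2g-2$, so $\deg D=g$ and equality holds. The divisor and the mass $\|\Lambda\|$ determine $\omega_0$.

Each of the $g+1$ circles covers the unit circle under $\psi$, which gives the description of the fibre. Suppose a holomorphic differential $\eta$ vanishes on it. Then so do $\eta+\eta^\star$ and $i(\eta-\eta^\star)$. These are real on $\gamma$, so each has an even number of zeros on every circle. Each therefore has at least $2g+2$ zeros, and vanishes identically. \QED

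\section{Dilation of $3\times3$ matrices}

\subsection{The two extremal constants}

For a matrix $T$ with spectrum in $\Omega$, put
\[
\kappa_1(T)=\sup\{\|f(T)\|: f\in A_0,\ \|f\|\leq1\}.
\]
Let $\kappa(T)$ be the same supremum over matrices of all sizes with entries in $A_0$.

\begin{lemma}\label{kappa}
The set $X$ is spectral for $T$ if and only if $\kappa_1(T)\leq1$, and completely spectral if and only if $\kappa(T)\leq1$. Both constants depend continuously on $T$. They do not change if we allow bounded holomorphic functions vanishing at $z_0$, and then the suprema are attained.
\end{lemma}

\Proof Let $G$ be a matrix over $A$ with $\|G\|<1$, and put $C=G(z_0)$. The M\"obius transformation
\[
\Phi_C(W)=C+(\mathbf 1-CC^*)^{1/2}W(\mathbf 1+C^*W)^{-1}(\mathbf 1-C^*C)^{1/2}
\]
is a bijection of the set of contractions. So $G=\Phi_C(G_0)$ with $\|G_0\|\leq1$ and $G_0(z_0)=0$. If $G_0(T)$ is a contraction, so is $G(T)=\Phi_{C\otimes\mathbf 1}(G_0(T))$. This proves the first statement.

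Cauchy's formula gives $\|G(T)-G(T')\|\leq \mathrm{const}\,\|G\|\,\|T-T'\|$ for $T'$ near $T$, with a constant independent of the size of $G$. This proves continuity.

Let $T$ have size $n$. The functionals $G\mapsto\langle G(T)\mathbf u,\mathbf v\rangle$ are of the type considered in Proposition \ref{dual}, so bounded functions do not increase the suprema. After multiplying $G$ by constant unitary matrices, we may assume that $\mathbf u$ and $\mathbf v$ have at most $n$ non-zero components in $\C^n$. So $n\times n$ matrices $G$ suffice, and Montel's theorem applies. \QED

\subsection{Reduction to a column}

\begin{proposition}\label{reduce}
Suppose there is a counterexample of size $n\leq3$. Then $n=3$. Moreover there are a $3\times3$ matrix $T$ with spectrum in $\Omega$, an eigenvalue $z_0$ of $T$, a unit vector $u$, and a holomorphic column $F=(F_1,F_2)^t$ with linearly independent entries, such that
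\[
\|F\|\leq1,\qquad F(z_0)=0,\qquad \kappa_1(T)<1=\kappa(T)=\|F(T)u\| .
\]
\end{proposition}

\Proof We transform the counterexample $T$ in three steps.

{\bf (1.) Boundary eigenvalues.} Let $\lambda\in\gamma$ be an eigenvalue. Take a disc $|z-a|<\rho$ outside $X$ that is tangent to $\gamma$ at $\lambda$. Then $\rho(T-a)^{-1}$ is a contraction with a unimodular eigenvalue, and the corresponding eigenspace reduces it. So $T=\lambda\mathbf 1\oplus T'$ orthogonally, and $T'$ is again a counterexample. We replace $\lambda$ by a point of $\Omega$. Repeating this, we may assume that the spectrum lies in $\Omega$. Let $z_0$ be an eigenvalue.

{\bf (2.) Change of inner product.} Let $P_0$ be the Gram matrix of the given inner product, for which $\kappa_1\leq1<\kappa$.

A diagonal matrix with entries in $\Omega$ has $\kappa<1$, by the maximum principle and Lemma \ref{kappa}. In a suitable basis $T$ is triangular with arbitrarily small off-diagonal entries. So there is an inner product $P_1$ for which $\kappa_1\leq\kappa<1$.

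Put $P_t=(1-t)P_0+tP_1$. There is $\delta>0$ such that
\[
f(T)^*P_tf(T)\leq P_t-t\delta P_1\qquad(f\in A_0,\ \|f\|\leq1).
\]
Hence $\kappa_1<1$ for every $t>0$. By continuity $\kappa=1$ for some $t\in(0,1)$. We adopt this inner product and choose an orthonormal basis for it.

{\bf (3.) Removal of a common vector.} By Lemma \ref{kappa} there are an $r\times s$ matrix $F$, with $\|F\|\leq1$ and $F(z_0)=0$, and vectors $\mathbf u=(u_j)$, $\mathbf v=(v_i)$ such that
\[
F(T)\mathbf u=\mathbf v,\qquad \|\mathbf u\|=\|\mathbf v\|\neq0 .
\]
We apply constant unitary matrices and discard zero components. Then the $u_j$ are linearly independent, and so are the $v_i$.

Since $F(T)$ is a contraction, also $F(T)^*\mathbf v=\mathbf u$. So the $v_i$ lie in the range of $T-z_0$, and the $u_j$ lie in the range of its adjoint. Thus $r,s\leq n-1$. The case $r=s=1$ contradicts $\kappa_1<1$, and therefore $n=3$.

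The transpose $T^t$ has the same constants $\kappa_1,\kappa$, and $F^t(T^t)\ov{\mathbf v}=\ov{\mathbf u}$. So we may exchange the roles of $\mathbf u$ and $\mathbf v$. If $r=1$ or $s=1$, this produces a column.

Let $r=s=2$. The planes spanned by the $u_j$ and by the $v_i$ have a common non-zero vector. After further unitary changes, $u_2=\lambda v_2$ with $\lambda\neq0$. Transposing if necessary, we have $|\lambda|\leq1$. Since $|F_{22}|<1$ in $\Omega$, the function $B=F_{21}/(1-\lambda F_{22})$ is holomorphic there. It satisfies
\[
F\begin{bmatrix}1\\ \lambda B\end{bmatrix}=\begin{bmatrix}F_{11}+\lambda F_{12}B\\ B\end{bmatrix},\qquad B(T)u_1=v_2 .
\]
By the first identity, the column
\[
\widetilde F=\big(F_{11}+\lambda F_{12}B,\ \sqrt{1-|\lambda|^2}\,B\big)^t
\]
has norm at most $1$. It vanishes at $z_0$. By the second identity, $\widetilde F(T)u_1=(v_1,\sqrt{1-|\lambda|^2}\,v_2)$. The squared norm of this vector is $\|\mathbf v\|^2-\|u_2\|^2=\|u_1\|^2$.

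So in all cases a column of length two attains the norm $1$. Its entries are independent, for otherwise a scalar function would attain it too. \QED

\subsection{Hermitian relations on a hyperelliptic curve}

Let $V$ be a three-dimensional space of functions in $A$, with a basis $(\phi_a)$. A Hermitian $3\times3$ matrix $M$ defines the function $M(p)=\sum M_{ab}\phi_a(p)\ov{\phi_b(p)}$ on $X$. We call $M$ a {\it relation} of $V$ if this function vanishes on $\gamma$. The rank and signature of a relation do not depend on the basis.

\begin{lemma}\label{pencil}
Let $\CC$ be hyperelliptic, $g\geq2$. Let $F=(F_1,F_2)^t$ be extremal for a functional with $\deg Z=3$, and suppose that $V=\mathrm{span}(1,F_1,F_2)$ has dimension $3$. Then there are $h_0,h_1\in V$ such that $h_1/h_0$ is inner.
\end{lemma}

\Proof {\bf (1.) The space $V$ is complete.} By Proposition \ref{dual}, $V$ consists of meromorphic functions on $\CC$. Let $P$ be the least effective divisor with $V\subset\OO(P)$. It lies in $\Omega^\star$.

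For every $h\in V$ the poles of $h^\star\omega$ in $\Omega$ are bounded by $Z$, because $\omega=\Theta F$ and $\omega F^\star=\Theta$. Hence $\dv\omega\geq P+P^\star-Z-Z^\star$. Comparing degrees gives $\deg P\leq g+2$.

Suppose $P$ were special. Then $F_1$ would be a ratio of two holomorphic differentials, hence invariant under $\iota$. But its poles lie in $\Omega^\star$, and $\iota$ exchanges $\Omega^\star$ with $\Omega$. So $F_1$ would be constant, which it is not.

Thus $P$ is not special, and $\dim\OO(P)=\deg P+1-g\leq3$. We conclude that
\[
\deg P=g+2,\qquad V=\OO(P).
\]

{\bf (2.) A second relation.} The divisor $P-x^{-1}(\infty)$ has degree $g$. By the Riemann--Roch theorem there is $\varphi\neq0$ with $\varphi,\,x\varphi\in V$. We thus have two relations:
\[
M=1-|F_1|^2-|F_2|^2,\qquad N=\Im(x\varphi\,\ov\varphi)=|\varphi|^2\,\Im x .
\]
The first has rank $3$. The second has rank $2$ and takes negative values somewhere in $\Omega$.

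{\bf (3.) Degeneration.} Let $M_t=M+tN$. Let $I$ be the largest open interval containing $0$ on which the matrix $M_t$ is invertible. For $t\in I$ it has one positive and two negative eigenvalues. So
\[
M_t=|h_0^t|^2-|h_1^t|^2-|h_2^t|^2
\]
for a basis $(h^t_j)$ of $V$. The positive eigenvalue is simple, so we can take $h_0^t$ continuous in $t$, with $h_0^0=1$.

If $h_0^t$ vanished at a point of $\gamma$, all three basis functions would vanish there. This is impossible since $1\in V$. By the argument principle $h_0^t$ has no zeros in $X$. The maximum principle for $|h_1^t/h_0^t|^2+|h_2^t/h_0^t|^2$ then gives $M_t(p)\geq0$ on $X$.

Since $N$ is negative somewhere, $t_0=\sup I$ is finite. The matrix $M_{t_0}$ is singular. It is non-zero, because $M$ and $N$ have different ranks. A non-zero relation cannot be semidefinite. Hence $M_{t_0}=|h_0|^2-|h_1|^2$ with $h_0,h_1\in V$ independent.

By continuity $|h_1|\leq|h_0|$ on $X$, with equality on $\gamma$. So the meromorphic function $h_1/h_0$ is inner. \QED

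\begin{theorem}\label{thmpos}
Let $\CC$ be hyperelliptic, $g\geq2$. Then every matrix of size at most $3$ that has $X$ as a spectral set has a normal boundary dilation.
\end{theorem}

\Proof Suppose not, and take $T,z_0,u,F$ from Proposition \ref{reduce}. Put $v_i=F_i(T)u$ and
\[
\Lambda(G)=\langle G_1(T)u,v_1\rangle+\langle G_2(T)u,v_2\rangle .
\]
This functional vanishes on multiples of the characteristic polynomial of $T$, so we can take $\deg Z=3$. Since $\kappa(T)=1$, we have $\|\Lambda\|=1=\Lambda(F)$. Thus $F$ is extremal. Let $\omega$ be a corresponding weight.

For $f\in A_0$, apply $\Lambda$ to the column with $f$ in place $i$ and $0$ in the other place. For $f\in A$, apply it to $fF$ and use $F(T)^*\mathbf v=u$. By \eqref{jump} we obtain, respectively,
\[
\langle f(T)u,F_i(T)u\rangle=\int_\gamma f\,\ov{F_i}\,\omega,\qquad
\langle f(T)u,u\rangle=\int_\gamma f\,\omega .
\]
Together these show that
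\begin{equation}\label{isom}
\|h(T)u\|^2=\int_\gamma|h|^2\omega\qquad\text{for all } h\in V=\mathrm{span}(1,F_1,F_2).
\end{equation}

Take $h_0,h_1$ from Lemma \ref{pencil}, and let $c$ be the value of $h_1/h_0$ at $z_0$. Replacing them by $h_0-\ov ch_1$ and $h_1-ch_0$, we may assume that the inner function $f=h_1/h_0$ vanishes at $z_0$.

The operator $f(T)$ maps $h_0(T)u$ to $h_1(T)u$. By \eqref{isom} these two vectors have the same non-zero norm. This contradicts $\kappa_1(T)<1$. \QED

\section{Construction of the smallest counterexamples}

\subsection{The model matrix}

Let $z_0,z_1,z_2\in\Omega$ be distinct, and let $s\in\{1,2\}$. Let $a_1,a_2\in\C^s$ be non-zero, and let $b_1,b_2\in\C^2$ be linearly independent. On $2\times s$ matrices consider
\begin{equation}\label{Lam}
\Lambda(G)=b_1^*G(z_1)a_1+b_2^*G(z_2)a_2 .
\end{equation}
Let $F$ be extremal and $\Theta$ minimal. If $s=2$, assume that $\det\Theta\not\equiv0$. The poles of $\Theta$ in $\Omega$ are simple, and
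\begin{equation}\label{res}
2\pi i\,\mathop{\rm res}_{z_j}\Theta=a_jb_j^*,\qquad j=1,2 .
\end{equation}

On bounded holomorphic row vectors of length $s$ we use the inner product $\langle u,v\rangle=\int_\gamma u\,\omega\,v^*$. Let $e_1,\dots,e_s$ be the rows of the identity matrix, and let $F_1,F_2$ be the rows of $F$. Put
\[
\HH=\mathrm{span}(e_1,\dots,e_s,F_1,F_2),\qquad
\mathcal N=\{u:\ u(z_0)=0,\ u(z_1)a_1=u(z_2)a_2=0\}.
\]

\begin{proposition}\label{model}
The space $\HH$ has dimension $s+2$ and is the orthogonal complement of $\mathcal N$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There are an inner function $f$ with $f(z_0)=0$ and a non-zero $u\in\HH$ such that $fu\in\HH$. If $s=2$, then $u$ is constant.
\item[(b)] There is a diagonalizable counterexample of size $s+2$, with spectrum $\{z_0,z_1,z_2\}$.
\end{enumerate}
\end{proposition}

\Proof The products $\langle u,e_j\rangle$ are the entries of $\int_\gamma u\Theta F$. The products $\langle u,F_i\rangle$ are the entries of $\int_\gamma u\Theta$. By \eqref{res}, the first depend only on $u(z_1)a_1$ and $u(z_2)a_2$. The second depend only on these and on $u(z_0)$. So $\HH\perp\mathcal N$.

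Suppose $c+dF=0$ for constant rows $c,d$. Evaluation at $z_0$ gives $c=0$. Then $\Theta d^*=\omega F^*d^*=0$, so $d=0$ by \eqref{res}. Thus $\dim\HH=s+2$, which is the codimension of $\mathcal N$.

Let $\Pi$ be the projection onto $\HH$ along $\mathcal N$, and define $Tu=\Pi(zu)$ on $\HH$. Identify $u\in\HH$ with its data $(u(z_0),u(z_1)a_1,u(z_2)a_2)$. Then $T$ is diagonal, with eigenvalues $z_0$ ($s$ times), $z_1$ and $z_2$, and $f(T)u=\Pi(fu)$. In particular $\kappa_1(T)\leq1$.

Suppose $\kappa_1(T)=1$. By Lemma \ref{kappa} there are $f$, with $\|f\|\leq1$ and $f(z_0)=0$, and $u\neq0$ such that
\[
\|u\|=\|\Pi(fu)\|\leq\|fu\|\leq\|u\| .
\]
Hence $fu\in\HH$ and $|f|=1$ almost everywhere on $\gamma$. Since $u$ and $fu$ are meromorphic on $\CC$, the function $f$ is inner.

Moreover $u=f(T)^*f(T)u$, so $u$ is orthogonal to $\ker(T-z_0)$. This kernel is defined by $v(z_1)a_1=v(z_2)a_2=0$, so the constant rows are orthogonal to it. Its orthogonal complement in $\HH$ has dimension $2$. For $s=2$ the complement therefore consists of the constants. This is case (a).

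Suppose $\kappa_1(T)<1$. Define $S$ on $\HH$ by $Se_j=e_j$ and $SF_i=(1+\delta)F_i$, and put $T'=STS^{-1}$. For small $\delta>0$ we still have $\kappa_1(T')<1$. On the other hand, $F(T')$ maps $(e_j)_j$ to $(1+\delta)(F_i)_i$, and
\[
\sum_i\|F_i\|^2=\tr\int_\gamma F\omega F^*=\tr\int_\gamma\omega=\sum_j\|e_j\|^2 .
\]
So $\kappa(T')\geq1+\delta$. By Lemma \ref{kappa}, this is case (b). \QED

\subsection{The Cauchy kernel and size three}

Fix $z_0\neq z_1$, and let $\psi,\omega_0,D$ be as in Proposition \ref{ahlfors}. The polar divisor of $\psi$ is equivalent to a non-special fibre. Hence $\OO(D^\star+z_0^\star)=\mathrm{span}(1,\psi)$, and $\OO(D^\star)=\C$.

Let $z_2\in\Omega$ lie outside $z_0+z_1+D$. By the Riemann--Roch theorem there is a non-constant
\[
k\in\OO(D^\star+z_2^\star),
\]
and it has a simple pole at $z_2^\star$. Up to an affine change, $k$ is the scalar Cauchy kernel of \cite{Ber} with divisor $D^\star$, with one variable fixed at $z_2^\star$.

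Put $\HH_0=\mathrm{span}(1,\psi,k)$. For $h\in\HH_0$, the poles of $h^\star\omega_0$ in $\Omega$ are bounded by $z_0+z_1+z_2$, by \eqref{divs}. So $\HH_0$ is the orthogonal complement, for the weight $\omega_0$, of the functions that vanish at $z_0,z_1,z_2$.

\begin{lemma}\label{onerel}
Suppose $\CC$ is not hyperelliptic, so that $g\geq3$. For $z_2$ outside a closed nowhere dense subset of $\Omega$, the only relations of $\HH_0$ are the multiples of $1-|\psi|^2$.
\end{lemma}

\Proof {\bf (1.) The values of $k$ on a fibre.} Fix $\zeta$ with $|\zeta|=1$, and let $\psi^{-1}(\zeta)=\{y_0,\dots,y_g\}$. For a holomorphic differential $\eta$ put $t_i(\eta)=(\eta/d\psi)(y_i)$. The residue theorem for $\eta/(\psi-\zeta)$ gives $\sum t_i(\eta)=0$.

The fibre is not special, so $\eta\mapsto(t_i(\eta))_i$ is an isomorphism onto this hyperplane. Thus there is a basis $\eta_1,\dots,\eta_g$ of the holomorphic differentials with $t_i(\eta_j)=\delta_{ij}-\delta_{i0}$.

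The differential $k\eta_j/(\psi-\zeta)$ has poles only on the fibre and at $z_2^\star$. In a local coordinate at $z_2^\star$, the residue theorem gives
\begin{equation}\label{kvals}
k(y_j)-k(y_0)=c\,\eta_j(z_2^\star),\qquad j=1,\dots,g,
\end{equation}
with $c\neq0$ independent of $j$.

Put $\xi_j=\eta_j/\eta_1$. For all but finitely many $z_2$, the numbers $k(y_0),\dots,k(y_g)$ are distinct and are an affine image of $0,1,\xi_2(z_2^\star),\dots,\xi_g(z_2^\star)$. If they lie on a circle or a line, then all the cross-ratios
\[
\rho_j=\frac{\xi_2(\xi_j-1)}{\xi_j(\xi_2-1)},\qquad 3\leq j\leq g,
\]
are real at $z_2^\star$.

At least one of the meromorphic functions $\rho_j$ is non-constant. Otherwise every $\xi_j$ would be a rational function of $\xi_2$. The canonical map would then factor through $\xi_2:\CC\to\mathbb P^1$, which has degree at least two. But the canonical map of a non-hyperelliptic curve is injective.

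A non-constant meromorphic function is real only on a nowhere dense set. So, for $z_2$ outside a closed nowhere dense set, the values of $k$ on $\psi^{-1}(\zeta)$ lie on no circle or line.

{\bf (2.) The relations.} Choose $z_2$ so that this holds for both $\zeta=1$ and $\zeta=-1$. A relation of $\HH_0$ has the form
\[
\alpha|k|^2+\Re\big((\beta_0+\beta_1\ov\psi)k\big)+\Re(\mu\psi)+\nu_0+\nu_1|\psi|^2,
\]
with $\alpha,\nu_0,\nu_1$ real. On each of the two fibres, its vanishing would place the values of $k$ on a circle or a line, unless $\alpha=0$ and $\beta_0+\beta_1\zeta=0$. Hence $\alpha=\beta_0=\beta_1=0$. Since $\psi$ maps $\gamma$ onto the unit circle, it follows that $\mu=0$ and $\nu_1=-\nu_0$. \QED

\begin{theorem}\label{thm3}
Let $g\geq2$, suppose $\CC$ is not hyperelliptic, and let $z_0\neq z_1$ be points of $\Omega$. For every $z_2$ outside a closed nowhere dense subset of $\Omega$, there is a $3\times3$ counterexample with eigenvalues $z_0,z_1,z_2$.
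\end{theorem}

\Proof Take $z_2$ as in Lemma \ref{onerel}. For $\epsilon>0$ consider the functional on columns
\[
\Lambda_\epsilon(G)=G_1(z_1)+\epsilon G_2(z_2).
\]
It has the form \eqref{Lam} with $s=1$. Let $\omega_\epsilon$ and $\HH_\epsilon$ be the weight and the space attached to an extremal $F$ and a minimal $\Theta$ for $\Lambda_\epsilon$.

The column $(\psi,0)^t$ is extremal for $\Lambda_0$. By Propositions \ref{dual} and \ref{ahlfors}, the only minimal differential for $\Lambda_0$ is therefore $(\omega_0/\psi,\,0)$. For $s=1$ the weight equals $\|\Theta\|_1$ on $\gamma$. So part 3 of Proposition \ref{dual} shows that $\omega_\epsilon/\omega_0\to1$ uniformly on $\gamma$ as $\epsilon\to0$.

Denote by $\|\cdot\|_\epsilon$ the norm of $L^2(\omega_\epsilon)$. For $h\in\HH_0$, let $h^\epsilon\in\HH_\epsilon$ be the function with the same values at $z_0,z_1,z_2$. Among all functions with these values, $h$ minimizes $\|\cdot\|_0$ and $h^\epsilon$ minimizes $\|\cdot\|_\epsilon$. Hence
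\[
\|h-h^\epsilon\|_\epsilon^2=\|h\|_\epsilon^2-\|h^\epsilon\|_\epsilon^2\leq(1+o(1))\|h\|_0^2-(1-o(1))\|h\|_0^2\longrightarrow0 .
\]

So a basis of $\HH_\epsilon$ converges in $L^2(\gamma)$ to the basis $1,\psi,k$. The linear maps that send a Hermitian matrix $M$ to the function $M(p)\in L^1(\gamma)$ then converge as well. By Lemma \ref{onerel} the limit map has rank $8$. Thus, for small $\epsilon$, the relations of $\HH_\epsilon$ form a space of dimension at most one.

This space contains $1-|F_1|^2-|F_2|^2$, which has rank $3$. Case (a) of Proposition \ref{model} would give a relation $|u|^2-|fu|^2$ of rank $2$. So case (b) holds. \QED

\subsection{Tyurin data and size four}\label{sectyurin}

On a hyperelliptic curve, Theorem \ref{thmpos} shows that the scalar weight cannot give a counterexample. We pass to a $2\times2$ weight, and the zeros of its determinant become the main tool.

\begin{theorem}\label{thm4}
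Let $\CC$ be hyperelliptic, $g\geq2$. Let $z_0,z_1,z_2\in\Omega$ be distinct, with $\Im x(z_1)>0$ and $\Im x(z_2)>0$. Then there is a diagonalizable $4\times4$ counterexample with spectrum $\{z_0,z_1,z_2\}$.
\end{theorem}

\Proof Put $Q=z_1+z_2$, and consider the functional on $2\times2$ matrices
\[
\Lambda_\epsilon(G)=G_{11}(z_1)+G_{22}(z_2)+\epsilon G_{12}(z_2).
\]
It has the form \eqref{Lam} with $s=2$. For $\epsilon>0$,
\begin{equation}\label{perp}
a_1\perp a_2,\qquad b_1\not\perp b_2 .
\end{equation}

{\bf (1.) Non-degeneracy.} Let $\psi_j$ be the function of Proposition \ref{ahlfors} for the pair $z_0,z_j$. Then $\mathrm{diag}(\psi_1,\psi_2)$ is extremal for $\Lambda_0$. Let $\Theta=(\theta_{ij})$ be any minimal differential for $\Lambda_0$.

The entries $\theta_{12},\theta_{21}$ have at most a simple pole at $z_0$ and no other pole in $\Omega$. So $\omega_{12}=\theta_{12}\psi_2$ and $\omega_{12}^\star=\theta_{21}\psi_1$ are holomorphic in $\Omega$, and each has at least $g$ zeros there. Thus $\omega_{12}$ is a holomorphic differential on $\CC$ with at least $2g$ zeros, and it vanishes identically.

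The diagonal entries of $\Theta$ have poles, so $\det\Theta\not\equiv0$. By part 3 of Proposition \ref{dual}, the same holds for $\Lambda_\epsilon$ with small $\epsilon>0$. We fix such an $\epsilon$, with its $F,\Theta,\omega$. It remains to exclude case (a) of Proposition \ref{model}.

{\bf (2.) Diagonalization.} In case (a), $u=c$ is a constant row. Since $fc\in\HH$ vanishes at $z_0$, we have $fc=dF$ for a constant row $d$. On $\gamma$ the matrix $F$ is unitary, so we may take $\|c\|=\|d\|=1$.

Choose a unitary $U$ with first row $d$, and a unitary $W$ with first column $c^*$. Then $UFW$ has first row $(f,0)$. It is unitary on $\gamma$, so it is diagonal.

We replace $F,\Theta,a_j,b_j$ by $UFW$, $W^*\Theta U^*$, $W^*a_j$, $Ub_j$. This preserves \eqref{jump}, \eqref{res} and \eqref{perp}. Now
\[
F=\mathrm{diag}(f_1,f_2),\qquad \dv f_j=z_0+D_j-z_0^\star-D_j^\star,
\]
where the $f_j$ are inner. By \eqref{deg}, $\deg D_j\geq g$.

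{\bf (3.) The Tyurin divisor.} The residues \eqref{res} have rank one. So the poles of $\det\Theta$ in $\Omega$ are bounded by $2z_0+Q$. Therefore the quadratic differential $\det\omega=f_1f_2\det\Theta$ satisfies
\begin{equation}\label{tyurin}
\dv\det\omega\geq D_1+D_2+D_1^\star+D_2^\star-Q-Q^\star .
\end{equation}
The left side has degree $4g-4$. Hence $\deg D_1=\deg D_2=g$, and \eqref{tyurin} is an equality.

{\bf (4.) The off-diagonal entry.} Put $\eta=\omega_{12}=\theta_{12}f_2$, so that $\eta^\star=\theta_{21}f_1$. In particular $|\theta_{12}|=|\theta_{21}|$ on $\gamma$.

Suppose $\theta_{12}=\lambda\theta_{21}$ for a constant $\lambda$ with $|\lambda|=1$. Put $\Delta=\mathrm{diag}(\lambda,1)$. Then $\Theta\Delta$ is a symmetric matrix, and so are the residues $a_jb_j^*\Delta$. So each $b_j^*\Delta$ is a multiple of $a_j^t$. This contradicts \eqref{perp}.

Consequently $\eta\not\equiv0$, and $\phi=\theta_{12}/\theta_{21}$ is not constant. The two formulas for $\eta$ and $\eta^\star$ give
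\[
\dv\eta=D_2+D_1^\star-Q-Q^\star+E,\qquad E\geq0,\quad\deg E=2 .
\]
From this and the equality in \eqref{tyurin} we compute
\[
\dv\phi=\dv\frac{\eta f_1}{\eta^\star f_2}=E-E^\star,\qquad
\dv\frac{\det\omega}{\eta\eta^\star}=Q+Q^\star-E-E^\star .
\]

Since $g>0$, the first formula shows that $\phi$ has degree two. So $\phi$, $E$ and $E^\star$ are invariant under $\iota$.

For $g\geq2$, the theorems of Riemann--Roch and Clifford give $\dim\OO(E+E^\star)\leq3$. This space is therefore spanned by $1,\phi,1/\phi$. It contains $\det\omega/(\eta\eta^\star)$, so the second formula shows that $Q+Q^\star$ is invariant under $\iota$.

As $\iota$ exchanges $\Omega$ and $\Omega^\star$, we get $\iota Q=Q^\star$. Then the set $\{x(z_1),x(z_2)\}$ is invariant under complex conjugation. This contradicts the choice of $z_1,z_2$. \QED

\subsection{Epilogue: the least size, and infinitely many holes}

\noindent{\bf Proof of Theorem \ref{main}.} Proposition \ref{reduce} gives $\mathbf n(\Omega)\geq3$ in all cases. If $\CC$ is not hyperelliptic, Theorem \ref{thm3} gives $\mathbf n(\Omega)=3$. If it is, Theorems \ref{thmpos} and \ref{thm4} give $\mathbf n(\Omega)=4$. \QED

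All the counterexamples above are annihilated by a cubic polynomial. So the quadratic case of \cite{NT,BM} is best possible on each of these domains. Theorem \ref{thm3} also shows that, for $d=3$, Meyer's bound $d-1$ cannot be lowered within planar algebras.

\begin{corollary}\label{corinf}
Let $B_0$ be a closed disc. Let $B_1,B_2,\dots$ be open discs whose closures are pairwise disjoint and lie in the interior of $B_0$. Suppose that one circle or line is orthogonal to all the circles $\partial B_j$, $j\geq0$. Then every $3\times3$ matrix having $Y=B_0\setminus\bigcup_{j\geq1}B_j$ as a spectral set has a normal boundary dilation.
\end{corollary}

\Proof The sets $Y_m=B_0\setminus\bigcup_{j=1}^mB_j$, $m\geq2$, contain $Y$, so they are spectral for the given matrix $T$. By Lemma \ref{hyp} and Theorem \ref{thmpos} they are completely spectral.

Let $G$ be a rational matrix with poles off $Y$. For large $m$ it has no poles on $Y_m$, and $\|G(T)\|\leq\sup_{Y_m}\|G\|$. The compact sets $Y_m$ decrease to $Y$, so the right side tends to $\sup_Y\|G\|$. \QED

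\section{Conclusion and open problems}

For a domain with at least two holes, the dilation theory of $3\times3$ matrices detects whether the double is hyperelliptic. The function of degree two supplies a second Hermitian relation. In its absence the canonical embedding, through \eqref{kvals}, excludes such a relation for suitable eigenvalues. The following questions are not answered here.

\begin{itemize}
\item[-] The constructions give no lower bound for $\kappa(T)-1$. For $3\times3$ matrices, one may ask how the largest possible gap compares with the distance from $\CC$ to the hyperelliptic locus.
\item[-] We have not proved a converse to Corollary \ref{corinf}. The degree counts would have to be replaced when the genus is infinite.
\item[-] On a bordered surface with handles, the bound \eqref{deg} can fail. We do not know whether the same dichotomy holds there.
\item[-] The counterexamples of size $3$ violate the inequality for a column, while those of size $4$ use a square matrix. On a triply connected domain, does the scalar inequality imply the inequality for rows and columns, for operators of any size?
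\end{itemize}

\appendix
\section{Hyperelliptic doubles of circular domains}\label{app}

The following facts are known in essence (see \cite[Section 1]{Pi}). We include a proof in the form used above.

\begin{lemma}\label{hyp}
Let $g\geq2$. The double $\CC$ is hyperelliptic if and only if some circle or line is orthogonal to all the boundary circles. In that case $\iota$ exchanges $\Omega$ and $\Omega^\star$. Moreover there is a function $x$ of degree two with $x^\star=x$, and $\Im x$ takes both signs in $\Omega$.
\end{lemma}

\Proof The reflection in a common orthogonal circle preserves $\Omega$ and fixes two points on each boundary circle. Extend it to $\CC$ and compose it with $p\mapsto p^\star$. The result is a holomorphic involution with $2g+2$ fixed points. By the Riemann--Hurwitz formula its quotient is the sphere.

Conversely, let $\CC$ be hyperelliptic. The involution $\iota$ is unique, so it commutes with $p\mapsto p^\star$. The latter descends to an antiholomorphic involution of the sphere $\CC/\iota$ that has fixed points. So we can choose $x$ with $x^\star=x$.

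If $\iota$ preserved $\Omega$, then $x(\Omega)$ would be disjoint from its complex conjugate, and would lie in a half-plane. A Cayley transform of $x$ would be an inner function of degree $2$, contrary to \eqref{deg}. So $\iota$ exchanges $\Omega$ and $\Omega^\star$. Then the open set $x(\Omega)$ is symmetric about the real axis, and $\Im x$ takes both signs in $\Omega$.

The $2g+2$ fixed points of $\iota$ now lie on $\gamma$. They are exactly the boundary fixed points of the anticonformal involution $p\mapsto(\iota p)^\star$ of $X$. By Koebe's uniqueness theorem this map is an anti-M\"obius transformation. It is an involution with fixed points, so it is the reflection in a circle or line $L$.

Each boundary circle meets $L$ in at most two points, hence in exactly two. It is therefore preserved by the reflection, and so it is orthogonal to $L$. \QED

\end{document}
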